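# UNIQUE DETERMINATION OF THE POLYMER CHAIN ORIENTATIONS IN KC₆₀ AND RbC₆₀ FROM TWO BRAGG INTENSITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The structures of polymerized KC₆₀ (Pmnn) and RbC₆₀ (I2/m) were selected by comparing a few trial models with diffraction data. We prove that, for a rigid chain of the kind used in the single crystal refinements, two calibrated Bragg intensities single out each structure among all arrangements of chain angles, periodic or not, with arbitrary twinning. The reflections are (501) and (911) for KC₆₀, and (501) and (811) for RbC₆₀. The mean squared sine of the misorientation is at most twice a residual that is linear in these intensities. No diffuse scattering measurement is needed, and one intensity is in general not enough.

---

The alkali fullerides AC₆₀ polymerize on cooling into parallel chains [1], whose orientations about their axes affect the electronic bands [2]. Launois, Moret, Hone and Zettl [3] found that neighboring chains have opposite angles $\pm\mu$ in KC₆₀ (space group Pmnn) and equal angles in RbC₆₀ (I2/m). They fitted trial models to data sets of 177 and 82 reflections. They rejected the disordered Immm model because their photographs showed no diffuse scattering, and they assumed equivalent twin domains in RbC₆₀. Later work compared the same three models for CsC₆₀ [4], refined every carbon position within the two ordered space groups [5], and explained the difference by alkali-mediated interactions [6]. To our knowledge, it has not been shown that no other arrangement gives the same intensities, nor has the misorientation compatible with a given misfit been bounded. We obtain both results from two intensities per compound, for all chain angles and all domain populations. The work is theoretical and contains no new measurement.

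We adopt the structural model of Ref. [3]. The orthorhombic cell has $(a,b,c)=(9.11,\,9.95,\,14.32)$ Å for KC₆₀ and $(9.14,\,10.11,\,14.23)$ Å for RbC₆₀. Chains parallel to $\mathbf a$ pass through the origin ($\sigma=+1$) and through the cell center ($\sigma=-1$). The alkali ions lie at $(0,0,\frac12)$ and $(\frac12,\frac12,0)$, with a diagonal Debye–Waller (DW) tensor. The monomer has $D_{2h}$ symmetry. It is an icosahedral cage, here with bonds of 1.45 and 1.40 Å (Table I), in which only the four bridging atoms C₁ are displaced, to $(\pm(a-d_{\rm inter})/2,\,0,\,\pm d_{\rm intra}/2)$. We allow any $1.4\le d_{\rm inter}\le1.7$ Å and any $d_{\rm intra}\le1.8$ Å, which includes the refined values.

Each chain may have its own angle $\theta$, defined modulo $\pi$, between its cycloaddition plane and $\mathbf c$. The specimen is any mixture of domains whose intensities add, and each domain has an arbitrary distribution of angles on each sublattice. Brackets $\langle\cdot\rangle$ and Var denote the mean and variance over the chains of one domain, so that $\langle\sigma\rangle=0$. An overbar denotes the volume average over domains.

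Let atom $j$ have cylindrical coordinates $(x_j,\rho_j,\alpha_j)$, with $\alpha_j$ measured from the cycloaddition plane. Let the part of the scattering vector normal to $\mathbf a$ have length $q$ and make an angle $\varphi$ with $\mathbf c$. In units of the carbon scattering factor, including its isotropic DW factor, the usual cylindrical expansion [7] gives the monomer amplitude

$$A_{hkl}(\theta)=f_0+2\sum_{n\ge1}(-1)^nf_{2n}\cos 2n(\theta-\varphi),$$
$$f_m=\sum_j\cos(2\pi hx_j/a)\,J_m(q\rho_j)\cos m\alpha_j .\tag{1}$$

The structure factor of a domain, per molecule, is $\langle A\rangle+(-1)^l\kappa_{hkl}$ for $h+k+l$ even, where $\kappa_{hkl}\ge0$ is the alkali amplitude. It is $\langle\sigma A\rangle$ for $h+k+l$ odd.

The first intensity that we use is that of (501):

$$I=\overline{\langle g\rangle^2},\qquad g(\theta)=\kappa_{501}-A_{501}(\theta).$$

The second, $S$, is the mean of the $(h11)$ and $(h1\bar1)$ intensities divided by $(2f_2)^2$, with $h=9$ for KC₆₀ and $h=8$ for RbC₆₀. These two reflections are equally strong in a perfect twin. They lie near the chain axis, within the CuK$\alpha$ sphere, and were chosen because their $\theta$ dependence is strong and almost purely quadrupolar. Their normalized amplitudes are $F(\theta)$ and $F(-\theta)$, where

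$$F(\theta)=\sum_{n\ge0}p_n\cos2n(\theta-\varphi),\qquad p_n=(-1)^nf_{2n}/f_2\quad(n\ge1).$$

Writing $E$ and $O$ for the even and odd parts of $F$, we have

$$S=\overline{\langle\sigma^hE\rangle^2+\langle\sigma^hO\rangle^2}.\tag{2}$$

For RbC₆₀, $p_0=(f_0-\kappa_{811})/2f_2$. For KC₆₀, $p_0$ cancels from Eq. (2), and we choose it so that $E(\mu)=0$.

Put $\tilde\theta=\sigma^h\theta$. The ordered structure, Pmnn for KC₆₀ or I2/m for RbC₆₀, then has $\tilde\theta=\mu$ on every chain or $\tilde\theta=-\mu$ on every chain. Let $I_\mu$ and $S_\mu$ be its intensities. We define the misorientation and the residual of a specimen by

$$D=\overline{\min_{\epsilon=\pm1}\langle\sin^2(\tilde\theta-\epsilon\mu)\rangle},\qquad 
\delta=S_\mu-S+\lambda\,(I-I_\mu),$$

where $\lambda=dS_\mu/dI_\mu$ is the slope of the curve traced by the ordered structures. Our main result is that **every specimen satisfies**

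$$\boxed{D\le2\delta}\tag{3}$$

**for KC₆₀ with $38^\circ\le\mu\le52^\circ$, and for RbC₆₀ with $41^\circ\le\mu\le49^\circ$ and $\kappa_{811}\le3$.**

These conditions cover the parameters of Ref. [3], namely $\mu\simeq51^\circ$ and $47^\circ$, and $\kappa_{811}\simeq1$ [8]. If $I=I_\mu$ and $S=S_\mu$, then $D=0$. Apart from a vanishing fraction of the chains, every domain then has the ordered structure with angle $\pm\mu$. Within the model, the two numbers therefore imply the space group, the extinctions and the absence of disorder.

The proof is a convexity argument in the tradition of the Harker–Kasper inequalities [9]. It uses a function that touches its bound only at the desired configuration, as do the dual certificates of super-resolution theory [10]. We first derive a criterion for a general $D_{2h}$ chain, and then verify it for the two compounds.

Let $\xi=\cos2\theta$, $\xi_0=\cos2\mu$, $u=\xi-\xi_0$ and $s=\sin2\tilde\theta$. Even functions of $\theta$ are functions of $\xi$, and for any such function we write

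$$Y(\xi)=Y_0+Y'u+\hat Y(\xi)\,u^2,$$

where $Y_0$ and $Y'$ are its value and derivative at $\xi_0$. Set $W=E^2+O^2$. Then $W_0=S_\mu$, $g_0^2=I_\mu$ and $\lambda=W'/(2g_0g')$. Since $\langle\sigma^hE\rangle^2\le\langle E^2\rangle$ and $\sigma^hO(\theta)=O(\tilde\theta)$, every domain obeys

$$\langle\sigma^hE\rangle^2+\langle\sigma^hO\rangle^2\le\langle W\rangle-{\rm Var}\,O(\tilde\theta).\tag{4}$$

Suppose that $g_0>0$, $g'>0$ and $\hat g\le0$, and put $\ell=W'/g'$. Eliminating $\langle u\rangle$ between the expansions of $W$ and $g$ gives the identity

$$\langle W\rangle=S_\mu+\lambda\big(\langle g\rangle^2-I_\mu\big)+\langle\hat Wu^2\rangle-\ell\langle\hat gu^2\rangle-\frac{\ell\,(\langle g\rangle-g_0)^2}{2g_0}.$$

The last two terms have opposite signs. Moreover $(\langle g\rangle-g_0)^2\le M^2\langle u^2\rangle$, where $M=\max|g'+\hat gu|$. Combining this with Eq. (4) and averaging over domains, we find

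$$\delta\ge\overline{\gamma\langle u^2\rangle+{\rm Var}\,O(\tilde\theta)},\tag{5}$$

with

$$\gamma=-\max\hat W-\eta|W'|,\qquad 
\eta=\max\Big\{\frac{\max|\hat g|}{g'},\ \frac{M^2}{2g_0g'}\Big\}.$$

The first term of Eq. (5) penalizes angles other than $\pm\mu$. The second penalizes the coexistence of both signs in one domain, which is what separates disorder from twinning.

To convert Eq. (5) into a bound on $D$, write $O(\tilde\theta)=-sV(\xi)$, and let $L$ satisfy $|V-V_0|\le L|u|$. From $V_0s=-O-s(V-V_0)$ we obtain

$$V_0^2\,{\rm Var}\,s\le2\,{\rm Var}\,O+2L^2\langle u^2\rangle .$$

Hence $\delta\ge m\overline X$, where

$$m=\min\{\gamma-L^2,\ V_0^2/2\},\qquad 
X=\langle u^2\rangle+{\rm Var}\,s=1-2\xi_0\langle\xi\rangle+\xi_0^2-\langle s\rangle^2 .$$

Consider a domain with $\langle s\rangle\ge0$; the other case is its mirror image. Put

$$d=2\langle\sin^2(\tilde\theta-\mu)\rangle=1-\xi_0\langle\xi\rangle-\langle s\rangle\sin2\mu .$$

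The point $(\langle\xi\rangle,\langle s\rangle)$ lies in the upper half of the unit disk, where $X-(1-|\xi_0|)d$ is concave. Its minimum is therefore reached at a point $(\cos\beta,\sin\beta)$ with $0\le\beta\le\pi$. At such a point

$$X=(\cos\beta-\xi_0)^2=[1-\cos(\beta+2\mu)]\,d\ge(1-|\xi_0|)\,d .$$

Thus, whenever $m>0$,

$$\delta\ge2m\,(1-|\xi_0|)\,D.\tag{6}$$

It remains to bound $m$. Tables I and II list the contributions of the 56 undisplaced atoms to Eq. (1). They were evaluated by hand from the power series of $J_m$. The sums were formed before rounding and are accurate to 0.001 [11].

**TABLE I.** Contributions of each $D_{2h}$ orbit, of multiplicity $w$, to the $(h11)$ coefficients. Coordinates are in Å. The chain axis is $x$ and the cycloaddition plane is $(x,z)$.

| $w$ | $x,\ y,\ z$ | K: $f_2$ | $f_4$ | $f_6$ | Rb: $f_0$ | $f_2$ | $f_4$ | $f_6$ |
|---|---|---|---|---|---|---|---|---|
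| 8 | 3.031, 1.173, 1.425 | 0.326 | −0.071 | −0.001 | −2.579 | −0.184 | 0.039 | 0.000 |
| 8 | 2.598, 2.306, 0.725 | 1.919 | −0.066 | −0.001 | −0.378 | 0.311 | −0.010 | 0.000 |
| 8 | 2.306, 0.725, 2.598 | −0.445 | −0.025 | 0.000 | 1.522 | 2.483 | 0.138 | −0.001 |
| 8 | 1.425, 3.031, 1.173 | 2.208 | −0.046 | −0.017 | −0.005 | −0.045 | 0.001 | 0.000 |
| 8 | 1.173, 1.425, 3.031 | 1.261 | −0.066 | −0.019 | −0.588 | 2.281 | −0.116 | −0.033 |
| 8 | 0.725, 2.598, 2.306 | 0.093 | 0.150 | −0.004 | 0.633 | 0.292 | 0.460 | −0.011 |
| 4 | 0.700, 3.479, 0 | 0.671 | −0.132 | 0.009 | 0.368 | 1.412 | −0.272 | 0.018 |
| 4 | 0, 0.700, 3.479 | 1.742 | 0.275 | 0.010 | −0.579 | 1.734 | 0.268 | 0.010 |
| | Sum | 7.776 | 0.020 | −0.023 | −1.607 | 8.285 | 0.508 | −0.016 |

**TABLE II.** Contributions to the (501) coefficients, for the orbits of Table I.

| $x$ | K: $f_0$ | $f_2$ | $f_4$ | Rb: $f_0$ | $f_2$ | $f_4$ |
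|---|---|---|---|---|---|---|
| 3.031 | −3.484 | −0.062 | 0.004 | −3.672 | −0.066 | 0.004 |
| 2.598 | −5.275 | 0.750 | −0.008 | −5.173 | 0.747 | −0.008 |
| 2.306 | −0.533 | −0.104 | −0.002 | −0.390 | −0.078 | −0.001 |
| 1.425 | 0.886 | −0.253 | 0.001 | 0.809 | −0.236 | 0.001 |
| 1.173 | −2.618 | −0.709 | 0.010 | −2.636 | −0.728 | 0.010 |
| 0.725 | −3.194 | 0.181 | 0.078 | −3.140 | 0.182 | 0.079 |
| 0.700 | −1.485 | 0.713 | −0.038 | −1.458 | 0.715 | −0.038 |
| 0 | 1.919 | 0.908 | 0.038 | 1.897 | 0.918 | 0.039 |
| Sum | −13.784 | 1.424 | 0.085 | −13.763 | 1.453 | 0.087 |

The C₁ atoms and the higher harmonics are controlled by $|J_{2n}(q\rho)|\le t^n/(2n)!$, with $t=(q\rho/2)^2$ [12]. For C₁, $t\le0.12$ at $(h11)$ and $t\le0.04$ at (501). Its factor $\cos(2\pi hx/a)$ lies in $[-0.54,0.36]$ for (911), in $[-0.76,0]$ for (811), and in $[0,1]$ for (501). Applied to all atoms, the same inequality bounds the sum of the moduli of the terms of $f_8$ at $(h11)$ by 0.005. Since $t\le1.87$, each further harmonic reduces this bound by a factor of at least 48. As $f_2\ge7.6$ in both compounds,

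$$|p_n|\le7\times10^{-4}\times48^{4-n}\qquad(n\ge4).\tag{7}$$

We also need the Chebyshev polynomials $T_n(\xi)=\cos2n\theta$. For $|\xi_0|\le\frac14$ they satisfy [13]

$$\hat T_2=2,\quad\hat T_3=4(\xi+2\xi_0),\quad|\hat T_4|\le8,\quad|\hat T_n|\le2n^2\ \ (n\ge4),\quad|T_n'|\le1.04\,n.\tag{8}$$

The (501) reflection can be treated for both compounds together. Including C₁, we have

$$-f_0\ge9.7,\quad1.42\le f_2\le1.54,\quad0.08\le f_4\le0.09,\quad|f_6|\le0.004,$$

and $|f_{2n}|\le60\,(0.614)^n/(2n)!$ for $n\ge4$. Here $\varphi=0$, so that

$$g=\kappa_{501}-f_0+2f_2T_1-2f_4T_2+2f_6T_3-\cdots .$$

Equation (8) gives

$$g_0\ge9.0,\qquad2.63\le g'\le3.29,\qquad-0.43\le\hat g<0,\qquad M\le g'+0.54 .$$

The sign conditions used for Eq. (5) hold, and $\eta\le\frac14$.

For the $(h11)$ reflections, $W$ is the even part of $F^2$. Therefore $W=\sum_nP_n\cos(2n\varphi)\,T_n$, where, for $n\ge1$,

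$$P_n=\tfrac12\sum_{i+j=n}p_ip_j+\sum_{j\ge0}p_jp_{j+n},\qquad p_1=-1 .$$

For the coefficient ranges found below, $\sum_{n\ge5}n^2|P_n|\le0.026$ [14]. With Eq. (8), this gives

$$\hat W\le2P_2\cos4\varphi+4(\xi+2\xi_0)P_3\cos6\varphi+8|P_4\cos8\varphi|+0.052,\tag{9}$$

$$\big|W'-P_1\cos2\varphi-4\xi_0P_2\cos4\varphi-(12\xi_0^2-3)P_3\cos6\varphi\big|\le4.16\,|P_4\cos8\varphi|+0.006.\tag{10}$$

For KC₆₀, $|\xi_0|\le\frac14$, and $\cos2n\varphi=-0.349,\ -0.757,\ 0.877,\ 0.145$ for $n=1,\dots,4$. Table I and the C₁ bounds give $|p_2|,|p_3|\le0.004$. The choice $E(\mu)=0$ gives $|p_0|\le0.1$. It follows that

$$|P_1|\le0.205,\quad|P_2-\tfrac12|\le0.005,\quad|P_3|\le0.006,\quad|P_4|\le0.005 .$$

Equations (9) and (10) yield $\hat W\le-0.65$ and $|W'|\le0.48$. Hence $\gamma\ge0.53$.

For RbC₆₀, $|\xi_0|\le0.14$, and $\cos2n\varphi=-0.329,\ -0.783,\ 0.845,\ 0.227$. Including C₁, we have $8.10\le f_2\le8.29$ and $-4.66\le f_0\le-1.60$. With $\kappa_{811}\le3$ this gives

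$$-\tfrac12\le p_0\le0,\qquad0.060\le p_2\le0.063,\qquad0.001\le p_3\le0.003 .$$

Consequently

$$|P_1+2p_0+0.0615|\le0.002,\qquad0.4969+0.126\,p_0\le P_2\le0.5,$$
$$-0.0668\le P_3\le-0.0592,\qquad|P_4|\le0.002 .$$

Equations (9) and (10) become

$$\hat W\le-0.495-0.2\,p_0-0.452\,\xi_0,\qquad|W'|\le|0.658\,p_0-1.46\,\xi_0+0.174|+0.04 .$$

The resulting lower bound on $\gamma$ is concave in $(p_0,\xi_0)$, so it is enough to examine the four corners of the allowed rectangle. It equals 0.309, 0.358, 0.327 and 0.541 at $(-\frac12,-0.14)$, $(-\frac12,0.14)$, $(0,-0.14)$ and $(0,0.14)$, respectively. Hence $\gamma\ge0.309$.

Finally, in terms of the Chebyshev polynomials of the second kind,

$$V=-\sum_{n\ge1}p_n\sin(2n\varphi)\,U_{n-1}(\xi).$$

The leading term $\sin2\varphi$ is 0.937 for KC₆₀ and 0.944 for RbC₆₀. Using $U_1=2\xi$, $U_2=4\xi^2-1$, $|dU_{n-1}/d\xi|\le n(n^2-1)/3$ and Eq. (7), we find in both cases $0.92\le V_0\le0.96$, and we may take

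$$L=2|p_2\sin4\varphi|+5|p_3|+0.015\le0.11 .$$

Thus $m\ge0.42$ for KC₆₀ and $m\ge0.296$ for RbC₆₀. The coefficient of $D$ in Eq. (6) is at least 0.63 and 0.509, respectively. This proves Eq. (3).

The result is close to optimal in two respects. First, reverse a fraction $p\le\frac12$ of the chains of an ordered domain. This leaves $I$ unchanged and gives exactly

$$\delta=4p(1-p)V_0^2\sin^22\mu,\qquad D=p\sin^22\mu .$$

The bound therefore cannot be better than linear in $\delta$. The Immm model, $p=\frac12$, shows that the constant 2 cannot be lowered to $\frac12$. Second, consider any single intensity. Its value in the ordered structure is an analytic periodic function of $\mu$. If it is constant, it does not determine $\mu$. Otherwise it is extremal at finitely many angles, and at any other angle it is reproduced by a mixture of two ordered domains, one giving a larger value and one a smaller value. That mixture has $D>0$. Two intensities are thus the minimum, except possibly at finitely many angles for each reflection.

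Equation (3) also makes the distinction between the two compounds quantitative. Since $g'>0$, a measured $I$ in the range considered fixes $\mu$ through $I=I_\mu$, and then $\delta=S_\mu-S$. With the parameters of Ref. [3], $S_\mu$ is about 0.84 for KC₆₀ and 0.94 for RbC₆₀, whereas the Immm model gives 0 and about 0.07. The residual is therefore close to the fractional shortfall of one strong reflection. A chain for which $\sin2\tilde\theta$ does not have the sign $\epsilon$ of its domain has $\sin^2(\tilde\theta-\epsilon\mu)\ge\frac38$, so such chains make up at most a fraction $16\delta/3$. At least a fraction $1-11\delta$ of the first neighbor pairs are then tilted in opposite senses in KC₆₀, and in the same sense in RbC₆₀. This holds whatever the spatial correlations and twin fractions.

An application requires calibrated intensities, free from overlap between crystal variants. The $(h00)$ reflections do not depend on the chain angles, so they can be used to fix the scale and the axial DW parameters without assuming an arrangement. Errors of calibration or of the chain model are easily included. Suppose that the true amplitudes differ from $F$ and $g$ by at most $\varepsilon$ and $\varepsilon'$ at every angle. By Minkowski's inequality, $\sqrt S$ and $\sqrt I$ change by at most these amounts, and

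$$D\le2\big[\delta+\varepsilon(2\sqrt S+\varepsilon)+|\lambda|\,\varepsilon'(2\sqrt I+\varepsilon')\big],\qquad|\lambda|<0.011 .\tag{11}$$

Exact uniqueness has been proved here for the model of Ref. [3]. The neutron refinement [5] finds further distortions of the cage, which lower its symmetry to $C_{2h}$, and a monoclinic angle of $90.3^\circ$ in RbC₆₀. We have not evaluated Eq. (1) for those coordinates. Their $D_{2h}$ part can be tested with Eq. (6), and the remainder enters through Eq. (11). Nor have we evaluated $\delta$ for the real crystals, because Ref. [3] does not list individual intensities. Measuring these reflections would bound the orientational disorder in KC₆₀ and RbC₆₀ without any assumption about its form.

---

[1] P. W. Stephens et al., Nature **370**, 636 (1994).

[2] K. Tanaka et al., Chem. Phys. Lett. **272**, 189 (1997).

[3] P. Launois, R. Moret, J. Hone and A. Zettl, Phys. Rev. Lett. **81**, 4420 (1998); cond-mat/9809325.

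[4] S. Rouzière et al., Europhys. Lett. **51**, 314 (2000); cond-mat/0002419.

[5] A. Huq, P. W. Stephens, G. M. Bendele and R. M. Ibberson, Chem. Phys. Lett. **347**, 13 (2001).

[6] K. H. Michel and A. V. Nikolaev, Phys. Rev. Lett. **85**, 3197 (2000); B. Verberck, K. H. Michel and A. V. Nikolaev, J. Chem. Phys. **116**, 10462 (2002). These authors expand the interactions of rigid $D_{2h}$ chains in the same angular harmonics.

[7] W. Cochran, F. H. C. Crick and V. Vand, Acta Cryst. **5**, 581 (1952).

[8] At (811) the ratio of the Rb and C scattering factors is about 11. The values $U_{11}\simeq0.16$ Å$^2$ and $U_C\simeq0.01$ Å$^2$ of Ref. [3] give DW factors of about 0.09 and 0.86.

[9] D. Harker and J. S. Kasper, Acta Cryst. **1**, 70 (1948).

[10] Y. de Castro and F. Gamboa, J. Math. Anal. Appl. **395**, 336 (2012); E. J. Candès and C. Fernandez-Granda, Commun. Pure Appl. Math. **67**, 906 (2014).

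[11] As a check, the direct sum $\sum w\cos(2\pi hx/a)\cos qz$ for (811) is $-17.135$. Table I gives $f_0-2f_2+2f_4-2f_6=-17.129$, and the difference is within the bound on $2f_8$.

[12] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Eq. 9.1.62.

[13] The cases $n\le4$ follow by polynomial division, with $\hat T_4=8(\xi^2+2\xi\xi_0+3\xi_0^2-1)$. In general put $\xi=\cos\beta$ and $\xi_0=\cos\beta_0$, with $\beta,\beta_0\in[0,\pi]$. Then $|T_n'|\le n/\sin\beta_0\le1.04\,n$. The function $\cos n\beta-\cos n\beta_0-T_n'u$ has a double zero at $\beta_0$, and its second derivative is at most $n^2+1.04\,n$ in modulus. The ratio $|u|/|\beta-\beta_0|$ is concave in $\beta$, hence smallest at $\beta=0$ or $\pi$, which gives $|\beta-\beta_0|\le1.76\,|u|$. Therefore $|\hat T_n|\le1.55\,(n^2+1.04\,n)\le2n^2$ for $n\ge4$.

[14] In both compounds, direct substitution gives $|P_5|\le9.1\times10^{-4}$, $|P_6|\le7\times10^{-5}$ and $|P_7|\le5\times10^{-6}$. Also $|p_n|\le3720\times48^{-n}$ for all $n$, so $|P_n|\le7\times10^6\,(n+3)\,48^{-n}$. The terms with $n\ge8$ then contribute less than $2\times10^{-4}$ to the sum.
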